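# Achieving Almost the Full Maximin Share and EFX/EF1 Guarantees Simultaneously

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the division of indivisible goods among $n$ agents with additive valuations. We ask how much of her maximin share (MMS) every agent can be promised if the allocation must also be envy-free up to any good (EFX) or up to one good (EF1). Akrami and Rathi obtained the fraction $2/3$. To our knowledge, no published guarantee has a larger limit as $n$ grows.

We prove that the optimal fraction tends to $1$. For every $\varepsilon>0$ and all sufficiently large $n$, there exist (i) a partial allocation that is $(1-\varepsilon)$-MMS and EFX, and (ii) a complete allocation that is $(1-\varepsilon)$-MMS and EF1. The guarantees hold for every agent, with no restriction on the goods or the valuations, and the envy guarantees are exact. This strengthens the recent theorem of Feige and Grinberg, who obtain $(1-\varepsilon)$-MMS with no control of envy.

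## 1 Introduction

Fair division offers two kinds of guarantees. A *share-based* guarantee compares an agent's bundle with a benchmark that depends only on her own valuation. For indivisible goods, the standard benchmark is the maximin share [B11]. An *envy-based* guarantee compares her bundle with the other bundles. Here the standard notions are EF1 [LMMS04, B11] and the stronger EFX [CKM+19].

Exact MMS allocations need not exist [KPW18]. The best published ratio valid for all $n$ is $7/9$ [HZ25], and no ratio above $20/21$ is possible [EG26]. Feige and Grinberg [FG26a] recently proved that the best ratio tends to $1$ as $n$ grows.

Simultaneous guarantees lag far behind. Chaudhury et al. [CKMS21] combined EFX with $1/2$-MMS, and Amanatidis et al. [AMN20] combined EF1 with $4/7$-MMS. Akrami and Rathi [AR25] raised both ratios to $2/3$ and asked how much further they can go. The gap has a technical source. Strong MMS guarantees, including that of [FG26a], first pass to an instance in which all agents rank the goods alike, and this reduction loses control of envy. The lone-divider method of [AR25] avoids the reduction, but its ratio cannot exceed $2/3$ in the limit [F25, Q26].

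It has therefore been unclear whether ruling out envy costs a constant fraction of the maximin share. We show that with many agents it does not.

### 1.1 Our Results

**Main Theorem.** For every $\varepsilon>0$ there is an $n_0$ such that every instance with $n\ge n_0$ additive agents admits

1. a partial allocation that is $(1-\varepsilon)$-MMS and EFX, where fewer than $n$ goods are unallocated and nobody envies the set of these goods [Theorems 6.1 and 6.2];
2. a complete allocation that is $(1-\varepsilon)$-MMS, EF1 and $1/2$-EFX [Theorem 7.1].

The ratio is asymptotically optimal, and $\varepsilon$ cannot be replaced by $0$. Even without envy constraints, the best ratio is at most $1-\Omega(1/\log n)$ [FG26b]. Our proof does not use [FG26a], so it also gives a new proof of that theorem.

The result is existential, and our $n_0$ is enormous. We do not improve the ratio for small $n$.

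The proof works with the original valuations and controls envy through prices. We set up a market, in the spirit of Budish [B11], in which every proper subset of a bundle on sale is affordable to everybody. An agent who can afford an acceptable set buys her favorite affordable set. Any other agent buys, fractionally, bundles from her own MMS partition. We then distinguish two cases.

- **The market has a large surplus.** We round the fractional allocation with an error that is small *relative to the surplus*, which may be only a large constant. The surplus provides spare bundles for the agents lost in the rounding.
- **The surplus is bounded.** There may now be nothing to spare, but almost all agents have almost all of their MMS bundles priced correctly. We treat the boundedly many exceptions directly, and we construct exactly $n$ bundles by a lattice argument and Hall's theorem.

### 1.2 Further Related Work

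Feige [F25] extended the method of [AR25] to the residual maximin share. Akrami, Ashuri and Mehlhorn [AAM26] give polynomial-time algorithms for simultaneous guarantees. Ordinal relaxations of MMS are combined with envy guarantees in [ARe26, HP26]. The existence of complete EFX allocations is open for additive valuations, and it fails for submodular ones [AMM+26].

Several of our tools adapt known ideas. The trimming in Section 3 is close to [CGH19], and its last phase follows [AR25]. Lemma 4.1 combines Kahn's matching theorem [K96], a separate treatment of heavy pairs as in Kahn and Kayll [KK97], and weak regularity [FK99]. Lemma 4.2 uses randomized iterated rounding [BF81, Ban19]. The split into large and small goods also appears in [FG26a], and our use of the Steinitz lemma plays the role of their block-matchings.

## 2 Definitions and Notation

An instance has a set $N=[n]$ of agents, a set $M$ of $m$ goods, and additive valuations $v_i:2^M\to\mathbb R_{\ge0}$. An *allocation* $X$ consists of disjoint bundles $X_1,\dots,X_n$. The unallocated goods form the *pool* $P(X)$, and $X$ is *complete* if the pool is empty. We write $\operatorname{avg}_i$ for $\frac1n\sum_{i\in N}$.

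**Definition (EFX, EF1).** An allocation is $\alpha$-EFX if $v_i(X_i)\ge\alpha\,v_i(X_j\setminus\{g\})$ for all $i,j$ and all $g\in X_j$. It is EFX if this holds with $\alpha=1$. It is EF1 if, for all $i$ and all nonempty $X_j$, some $g\in X_j$ satisfies $v_i(X_i)\ge v_i(X_j\setminus\{g\})$.

**Definition (MMS).** The value $\mathrm{MMS}_i$ is the maximum of $\min_b v_i(P_b)$ over all partitions $(P_1,\dots,P_n)$ of $M$. An allocation is $\alpha$-MMS if $v_i(X_i)\ge\alpha\,\mathrm{MMS}_i$ for all $i$.

Our hypergraphs have nonempty edges, which may be parallel. Given nonnegative edge weights, the *load* of a vertex is the weight of the edges containing it. The *codegree* of two vertices is the weight of the edges containing both. The weights form a *fractional matching* if all loads are at most $1$.

**Proposition 2.1 ([CKMS21]).** For every partial EFX allocation $Y$ there is an EFX allocation $X$ with $|P(X)|<n$ and $v_i(X_i)\ge\max\{v_i(Y_i),v_i(P(X))\}$ for all $i$.

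**Proposition 2.2 ([K96]).** For all $r$ and $\delta>0$ there is a $\xi>0$ with the following property. If a hypergraph with edges of size at most $r$ has a fractional matching of weight $\mu$ with all codegrees at most $\xi$, then it has a matching of size at least $(1-\delta)\mu$.

**Proposition 2.3.** A multiset of vectors in $\{-k,\dots,k\}^d$ with sum zero can be partitioned into zero-sum blocks of size at most $(2dk+1)^d$.

*Proof.* By the Steinitz lemma [GS80], the vectors can be ordered so that every partial sum has sup-norm at most $dk$. Two equal partial sums give a block of the required size. Remove it and repeat. ∎

**Normalization.** Fix $\varepsilon$ such that $1/\varepsilon\ge10$ is an integer. We aim for the ratio $\tau=1-5\varepsilon$.

If $m<n$, singleton bundles suffice. Otherwise we may assume that all values are positive. To see this, add $\zeta>0$ to every value and let $\zeta\to0$. Some allocation recurs along a sequence, and the EFX and MMS inequalities pass to the limit.

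Scale each valuation so that $\mathrm{MMS}_i=1$, and fix an MMS partition $(P_{i,1},\dots,P_{i,n})$ of agent $i$. For $g\in P_{i,b}$, put $w_i(g)=v_i(g)/v_i(P_{i,b})$. Then
$$w_i\le v_i,\qquad w_i(g)\le1,\qquad w_i(P_{i,b})=1,\qquad w_i(M)=n.$$
Agent $i$ *accepts* $S$ if $v_i(S)\ge\tau$. Envy always refers to $v_i$.

## 3 Serving the Last Agents

In this section we show that it suffices to serve most agents, provided that suitable bundles are kept in reserve.

**Definition (Arrangement).** An *arrangement* is a family of disjoint nonempty sets of goods, called *lots*. Some lots are *free*. Each other lot is held by a distinct *seated* agent, whose bundle is a subset of that lot which she accepts.

The *cap* of a lot is the size of its holder's bundle, or the size of the lot if it is free. An *option* is a subset of a lot that has fewer goods than the lot's cap. The arrangement is *stable* if no seated agent strictly prefers an option to her bundle.

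Every proper subset of a bundle is an option. Hence a stable arrangement is EFX among the seated agents.

**Lemma 3.1.** Let $n\ge1/\varepsilon$. Consider a stable arrangement whose unseated agents are split into sets $W$ and $W'$, and let $B\subseteq N$. Suppose that:

1. $|B|,|W|,|W'|\le\varepsilon n/10$;
2. every agent outside $B$ accepts at least $|W|$ free lots, or accepts at most $\varepsilon n/10$ lots in total;
3. either $W'=\emptyset$, or there are at least $|W|+|W'|$ free lots and each agent of $W'$ accepts every free lot and no option.

Then there is an EFX allocation in which every agent accepts her bundle.

*Proof.* Leave $W'$ aside and apply the following moves as long as possible.

- (a) An unseated agent who accepts an option or a free lot takes her favorite among all options and free lots. The previous holder of that lot, if any, becomes unseated.
- (b) An unseated agent of $B$ who accepts no option takes over an acceptable bundle from a seated agent outside $B$, who becomes unseated.

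The set of options never grows, so stability is preserved. Move (a) decreases the sum of the caps plus the number of free lots. Move (b) preserves this quantity and increases the number of seated agents of $B$. Thus the process stops.

The number of unseated agents never increases, and it drops whenever a free lot is used. We can therefore seat $W'$ on untouched free lots, preserving stability.

Let $i$ still be unseated. Then fewer than $|W|$ free lots were used by the moves, and $i$ accepts no option. If $i\in B$, she accepts only bundles of agents in $B\cup W'$. If $i\notin B$, the first alternative of condition 2 is impossible for her. In both cases she accepts at most $\varepsilon n/5$ bundles.

Now forget the lots. We maintain three properties:

- the allocation is EFX among the seated agents;
- no unseated agent accepts a proper subset of a bundle;
- each unseated agent accepts at most $3\varepsilon n/10$ bundles.

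For an unseated agent $i$, every bundle has $w_i$-value below $\tau+1$, and every bundle she rejects has $w_i$-value below $\tau$. So the pool has $w_i$-value at least $n-\tau n-3\varepsilon n/10\ge1$.

Choose a minimal subset $S$ of the pool that some unseated agent accepts or some seated agent strictly prefers to her bundle. If an unseated agent accepts $S$, give it to her. Otherwise give it to a seated agent who prefers it, and return her old bundle to the pool.

Minimality preserves the first two properties. The third holds because a bundle acceptable to an unseated agent is created only when someone is seated, which happens at most $\varepsilon n/10$ times. Each step seats an agent or raises a utility, so eventually all agents are seated. ∎

## 4 Two Rounding Lemmas

### 4.1 Rounding a Fractional Matching

A *test* is a function $\varphi$ from the edges of a hypergraph to $[0,1]$. The *error* of a matching $F$ against a fractional matching $x$ is $|\sum_{e\in F}\varphi(e)-\varphi\cdot x|$.

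**Lemma 4.1.** For all $r$ and $\delta>0$ there are $\xi>0$ and $\mu_0$ with the following property. Consider a hypergraph whose vertices are *agents* and *units*, where each edge has at most one agent and between $1$ and $r$ units. Let $x$ be a fractional matching of weight at most $\mu$, where $\mu\ge\mu_0$, in which any two units have codegree at most $\xi$. Then for every random test there is a matching whose expected error is at most $\delta\mu$.

An agent and a unit may have large codegree. This matters because an agent may insist on one particular good.

*Proof.* It suffices to obtain error $O(\delta\mu)$, with a constant depending only on $r$.

**Step 1: all codegrees are small.** Take $\xi_0$ from Proposition 2.2 for $r+2$ and $\delta$. We first treat any hypergraph with edges of size at most $r+1$ and all codegrees at most $\xi_0/2$.

Replace each edge $e$ by a Poisson number of copies with mean $(1-\delta)Dx_e$, each of weight $1/D$. Delete every copy that contains a vertex of load above $1$ or a pair of codegree above $\xi_0$. For large $D$, Chebyshev's inequality shows that a given copy is deleted with probability at most $\delta$. Before the deletion, the weighted sum of any test has variance at most $\mu/D$. Hence some outcome is a fractional matching $x'$ on $N_0\le4D\mu$ copies with $\mathbb E_\varphi|\varphi\cdot x'-\varphi\cdot x|=O(\delta\mu)$.

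For a partition $\mathcal P$ of the copies into blocks, let $\varphi_{\mathcal P}$ be obtained by averaging $\varphi$ on each block. Put $\gamma=\delta/D$. Suppose a sign vector $d$ has $\mathbb E_\varphi|(\varphi-\varphi_{\mathcal P})\cdot d|>\gamma N_0$. Refining $\mathcal P$ by $d$ then increases $\mathbb E_\varphi\|\varphi_{\mathcal P}\|_2^2$ by at least $\gamma^2N_0$, which can happen at most $\gamma^{-2}$ times. By convexity, we obtain a partition into boundedly many blocks with
$$\mathbb E_\varphi|(\varphi-\varphi_{\mathcal P})\cdot d|\le4\delta\mu\qquad\text{for all }d\in[-1,1]^{N_0}.$$

Ignore the blocks of weight below $1/\xi_0$. For each other block, of weight $\mu_c$, create $\lceil\mu_c\rceil$ new vertices. Extend each copy in the block by one of these vertices, splitting its weight equally among them.

Proposition 2.2 gives a matching $F$ with at most $\mu_c+1$ copies from each block and at least $(1-\delta)\sum_c\mu_c$ copies in total. For large $\mu_0$, the differences between the block counts of $F$ and the block weights sum to $O(\delta\mu)$ in absolute value. Taking $d=\mathbf 1_F-x'$ completes Step 1.

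**Step 2: local rounding in bipartite graphs.** We claim that for each $\gamma>0$ there is an $R\ge2$ with the following property. Any fractional matching $z$ of a bipartite graph can be rounded to a random matching that contains each edge $f$ with probability in $[z_f-\gamma,z_f]$. Moreover, the matching is a function of independent random variables on the edges, and its restriction to a vertex depends only on variables at distance less than $R/2$.

Round $z$ down to multiples of $2^{-h}\le\gamma/2$. For $j=h,\dots,1$, consider the edges whose weight is an odd multiple of $2^{-j}$. Pair them up at each vertex in a fixed order, leaving at most one unpaired. This decomposes them into open trails and even closed trails.

Mark each edge with probability $\gamma/4$, and cut the trails at the marked edges. Subtract $2^{-j}$ on the marked edges and on all pieces longer than a large constant. On every other piece, add and subtract $2^{-j}$ alternately, choosing the phase by a fair coin.

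No pair increases the load of its vertex. A vertex with an unpaired edge had load at most $1-2^{-j}$. So all loads stay at most $1$. An edge is forced down with probability at most $\gamma/2$ in each round, and each round is local. The claim follows.

**Step 3: the general case.** Multiply $x$ by $1-\delta$. Fix $\theta_0>\theta_1>\cdots$, each sufficiently small in terms of its predecessor, and put $\xi=\theta_{\lceil r/\delta\rceil}$. For some $j<\lceil r/\delta\rceil$, the edges containing an agent–unit pair of codegree in $(\theta_{j+1},\theta_j]$ weigh at most $\delta\mu$. Delete them, and write $\theta=\theta_j$ and $\theta'=\theta_{j+1}$.

Call an agent–unit pair *heavy* if its codegree exceeded $\theta$. All other pairs now have codegree at most $\theta'$. The heavy pairs form a bipartite graph $G$ with maximum degree at most $r/\theta$ and at most $r\mu/\theta$ edges. Take $R$ from Step 2 for $\gamma=\delta\theta/r$. Below, $O_\theta$ hides constants independent of $\theta'$.

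Delete every edge containing a non-heavy pair at distance at most $R$ in $G$. This costs $O_\theta(\theta'\mu)$. Each remaining edge contains at most one heavy pair. Its *atoms* are this pair, if any, and its other vertices. Distinct atoms of an edge are at distance more than $R$.

Let $z_f$ be the weight of the edges with heavy atom $f$, and round $z$ by Step 2. A heavy atom is *active* if it is chosen. A single vertex is *active* if it is uncovered. Active atoms are disjoint. Let $\pi_a$ be the probability that $a$ is active.

Delete the edges of heavy atoms with $\pi_f<\gamma$, and scale the edges of every other heavy atom by $\pi_f/z_f$. This costs at most $2\delta\mu$. Now every atom $a$ in use has $\pi_a\ge\gamma$, and its edges have total weight $x(a)\le\pi_a$. Define
$$x'_e=x_e\prod_{a\text{ atom of }e}\frac{\mathbf 1[a\text{ is active}]}{\pi_a}.$$
By independence, $\mathbb Ex'_e=x_e$. Viewed as a weighting on the active atoms, $x'$ has codegrees $O_\theta(\theta')$. Each $x'_e$ is dependent only on edges of total weight $O_\theta(1)$, so every test has variance $O_\theta(\mu)$.

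Given that $a$ is active, its load has mean at most $1$. For an edge $e$ with atom $a$, consider the edges with atom $a$ that come within distance $R$ of another atom of $e$. They weigh $O_\theta(\theta')$, so the load of $a$ has conditional variance $O_\theta(\theta'x(a))$. By Chebyshev's inequality, the edges at atoms of load above $1+\delta$ have expected total weight $O_\theta(\theta'\mu)$.

Delete those edges and divide by $1+\delta$. Some outcome is a fractional matching of weight at most $4\mu$ whose test sums differ from the original ones by $O(\delta\mu)$ on average. Apply Step 1 to it. ∎

### 4.2 Rounding with Constant Error

Let $V$ be a finite set. A *template* is a possibly empty list of at most $k$ nonnegative vectors in $\mathbb R^V$. Suppose that each agent has a distribution over finitely many templates. We write $\overline\sum f(z)$ for the sum, over all agents, of the expectation of $\sum_{z\in\text{template}}f(z)$.

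The *load* of $g\in V$ is $\ell(g)=\overline\sum z(g)$. For $S\subseteq V$, put $z(S)=\sum_{g\in S}z(g)$ and
$$\operatorname{gap}(S)=|S|-\overline\sum z(S)^2.$$
A *statistic* assigns a number in $[0,k]$ to each template.

**Lemma 4.2.** For all $k$ and $T$ there are constants $C_1,D_1$ with the following property. Suppose that all vectors are probability vectors with entries at most $1/D_1$, all loads are at most $1$, and $\overline\sum\|z\|_2^2\le T$. Given at most $T$ statistics, we can choose one template for each agent so that:

- (a) for every $S\subseteq V$, at most $|S|-\operatorname{gap}(S)/2+C_1$ chosen vectors are supported in $S$;
- (b) the total of each statistic is within $C_1$ of its expectation;
- (c) every $g$ with $\ell(g)\ge1/2$ has $\sum_{\text{chosen }z}z(g)\ge1/8$.

**Proof idea.** Hall's condition can be nearly tight only in the directions of large eigenvalues of a matrix of bounded trace. There are boundedly many such directions, and we balance them.

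*Proof.* The matrix $\Gamma=\overline\sum zz^{\mathsf T}$ is positive semidefinite and nonnegative, with row sums at most $1$ and trace at most $T$. So its eigenvalues lie in $[0,1]$, and it maps $[0,1]^V$ into itself.

Let $\mathcal W$ be the span of the eigenvectors with eigenvalue above $1/2$. Its dimension $d$ is at most $2T$. Choose a basis $u_1,\dots,u_d$ of $\mathcal W$ with $\|u_j\|_\infty\le1$ that maximizes the absolute determinant. By Cramer's rule, each $u\in\mathcal W$ has coefficients of absolute value at most $\|u\|_\infty$.

Let $x_\pi$ be the probability of the agent–template pair $\pi$. Consider the $r\le d^2+T$ linear functions of $x$ given by the statistics and by the entries $u_j^{\mathsf T}\Gamma u_{j'}$.

While $r+1$ agents are undecided, take for each of them a direction that shifts probability between two of her remaining templates. Some nonzero combination of these directions preserves all $r$ functions. Take a mean-zero step along it that makes some probability vanish. Decide the last $r$ agents by such steps without the constraints. Each function changes by at most $2kr$ overall, which gives (b).

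This process is a martingale, and each step changes at most $r'=2r+2$ coordinates. Let $X$ be its outcome. For any vectors $a_\pi$, Cauchy–Schwarz and the orthogonality of the increments give
$$\mathbb E\Big\|\sum_\pi(X_\pi-x_\pi)a_\pi\Big\|_2^2\le r'\sum_\pi x_\pi\|a_\pi\|_2^2.$$
Put $\Delta=\sum_{\text{chosen }z}zz^{\mathsf T}-\Gamma$. Then $\mathbb E\|\Delta\|_F^2\le r'kT/D_1$ and $\mathbb E\|\Delta u_j\|_2^2\le r'kT$. So there is a $c=c(k,T)$ such that, with probability at least $1/2$,
$$\|\Delta\|\le c/\sqrt{D_1},\qquad\|\Delta u_j\|_2\le c,\qquad|u_j^{\mathsf T}\Delta u_{j'}|\le c\quad\text{for all }j,j'.$$

Fix $S$, and let $\gamma=\operatorname{gap}(S)=\mathbf 1_S^{\mathsf T}(I-\Gamma)\mathbf 1_S$. For an integer $s\ge2$, let $u$ be the projection of $\Gamma^s\mathbf 1_S$ onto $\mathcal W$. Expanding in eigenvectors gives $\|\Gamma^s\mathbf 1_S-u\|_2\le2^{-s}\sqrt{2\gamma}$ and $\|\mathbf 1_S-u\|_2^2\le s\gamma$. In particular, $\|u\|_\infty\le b:=1+2^{-s}\sqrt{2\gamma}$. Therefore
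$$\mathbf 1_S^{\mathsf T}\Delta\mathbf 1_S\le d^2cb^2+2dcb\sqrt{s\gamma}+cs\gamma/\sqrt{D_1}\le\gamma/2+C_1,$$
if we choose first $s$, then $D_1$ and $C_1$, large enough. The number of chosen vectors supported in $S$ is at most $\sum_{\text{chosen }z}z(S)^2=|S|-\gamma+\mathbf 1_S^{\mathsf T}\Delta\mathbf 1_S$. This proves (a).

For (c), let $\ell(g)\ge1/2$ and note that $\Gamma_{gg}\le1/D_1$. The vectors with $z(g)>4\Gamma_{gg}$ contribute at most $1/4$ to the load. Let $a_\pi\le a:=4k\Gamma_{gg}$ be the sum of $z(g)$ over the other vectors of $\pi$. Then $Y=\sum a_\pi X_\pi$ has mean in $[1/4,1]$. With $\lambda=1/(64r'a)$, put
$$\Phi=-\lambda\sum a_\pi x_\pi+4r'\lambda^2\sum a_\pi^2x_\pi(1-x_\pi).$$
In one step, the linear part $\mathcal L$ of the change in $\Phi$ has mean zero and satisfies $|\mathcal L|\le1/2$. By Cauchy–Schwarz, the quadratic part is at most $-\mathcal L^2$. Since $e^{\mathcal L-\mathcal L^2}\le1+\mathcal L$, the process $e^\Phi$ is a supermartingale.

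Hence $\Pr[Y<1/8]\le e^{-\lambda/16}\le c'\Gamma_{gg}^2$ for some $c'=c'(k,T)$. Summing over $g$ gives at most $c'T/D_1<1/4$. So (a), (b) and (c) hold together with positive probability. ∎

**Corollary 4.3.** For all $k$ and $T$ there is a $C_2$ with the following property. Let the vectors be arbitrary nonnegative vectors with $\overline\sum\|z\|_2^2\le T$, and put
$$\operatorname{defect}=\overline\sum|1-z(V)|+\sum_g\max\{0,\ell(g)-1\}.$$
Then we can choose templates and match all but $\operatorname{defect}+C_2$ chosen vectors to distinct elements of their supports.

*Proof.* Take $C_1,D_1$ for $T+1$. Scale down the vectors of sum above $1$, then scale down the overloaded coordinates, and finally erase the entries above $1/D_1$. The missing mass $\overline\sum(1-z(V))$ is at most $J=\operatorname{defect}+D_1T$.

Spread the missing mass of each vector uniformly over $\lceil J+D_1\rceil$ common dummy elements. Lemma 4.2(a) and Hall's theorem match all but $C_1$ chosen vectors. At most $\lceil J+D_1\rceil$ of them are matched to dummies. ∎

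## 5 A Market for EFX Bundles

Put $\eta=\varepsilon/10$, $k=1/\eta$ and $\rho=\eta/8$. Choose
$$\beta,\quad\delta,\quad1/L,\quad\eta'$$
in this order, each sufficiently small in terms of the preceding constants. Put $k'=k+\lceil1/\eta'\rceil$, and then choose $\delta'$ sufficiently small. Choose $\xi$ so that Lemma 4.1 holds for $r=k'$, error $\delta'$ and codegree $2\xi$.

The letter $C$ denotes constants that may depend on all these parameters but not on the instance. Its value may change from line to line. Finally, $n$ is sufficiently large.

### 5.1 Cores and Packs

A good is *large* for agent $i$ if $w_i(g)\ge\eta$, and *small* for her otherwise. It is *hard* if it is large for at least $n/L$ agents, and *soft* otherwise. The set $H$ of hard goods satisfies $|H|\le Lkn$.

The *core* of $P_{i,b}$ consists of its goods that are large for $i$. It has at most $k$ goods. There are three kinds of bundles:

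- the bundle is *exotic* if its core contains a soft good;
- a non-exotic bundle, and its core, are *standard* if the core has $w_i$-value at least $1-4\varepsilon$;
- every other bundle is *liquid*.

Let $t_i$ be the number of non-standard bundles of $i$. Put $\nu=1+\operatorname{avg}_it_i$ and $Q=\lceil L^2\nu\rceil$. Throw each soft good independently into one of $Q$ *packs*, uniformly at random. The hard goods and the packs are the *units*.

Consider the soft goods in the liquid bundles of $i$. If their $w_i$-value is at most $Q/L$, call $i$ *light* and let $S_i$ be the set of all of them. Otherwise let $S_i$ be a subset of them with $w_i$-value between $Q/(2L)$ and $Q/L$.

A good of $S_i$ is *spoiled* if the other goods of $S_i$ in its pack have $w_i$-value above $\eta$. By Markov's inequality, this has probability at most $k/L$. Let $\Delta_i$ be the $w_i$-value of the spoiled goods. The unspoiled goods of $S_i$ in one pack form a *piece*, whose $w_i$-value is at most $2\eta$.

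Let $X_{iF}$ count the goods in pack $F$ that are large for $i$. Note that $w_i(S_i)\le t_i$ and $\sum_FX_{iF}\le kt_i$. The expectation of each left-hand side below is at most a fifth of the right-hand side. So we can fix the packs such that
$$\operatorname{avg}_i\Delta_i\le5k\nu/L,\qquad\operatorname{avg}_i\,t_i\mathbf 1[\Delta_i>w_i(S_i)/2]\le10k\nu/L,\tag{1}$$
$$\sum_F(\operatorname{avg}_iX_{iF})^2\le10k\nu/L,\qquad\operatorname{avg}_i\Big(\sum_FX_{iF}^2\Big)^{1/2}\le10k\sqrt\nu.\tag{2}$$
The first bound in (2) uses that a soft good is large for fewer than $n/L$ agents.

### 5.2 Equilibrium

Units have nonnegative *prices* $p$ that sum to $n$. Each pair of units has a *toll* in $[0,1]$. The price $p(S)$ of a set of goods is the total price of the units it meets. A nonempty set is *purchasable* if it meets at most $k'$ units. Its *cost* is $p(S)$, plus the tolls of the pairs of units it meets, plus a fee $\beta|S|/m$.

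Put $b_0=1-3\beta$. Each agent draws a budget uniformly from $[b_0,b_0+\beta/(2m)]$. If she can afford a purchasable set that she accepts, she buys her most valuable affordable purchasable set, breaking ties in a fixed order. Let $y_{i,S}$ be the probability that $i$ buys $S$. Put $r_i=\sum_Sy_{i,S}$ and $\psi=\sum_ir_i$.

With the remaining probability $1-r_i$, agent $i$ buys a standard core of hers. She uses a distribution $x_i$ that minimizes the expected price, subject to giving each core probability at most $4/n$. Let $a_i$ be this expected price. If she has fewer than $n/2$ standard cores, she buys nothing instead, and $a_i=0$. In either case $a_i\le2$.

The *load* of a unit is the expected number of purchases of both kinds that meet it. The load of a pair of units counts only the purchases $y$.

**Lemma 5.1.** There are prices, tolls and optimal distributions $x_i$ such that:

1. every unit of positive price has the maximum load $\Lambda$;
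2. every pair has load at most $\xi$, with equality if its toll is positive.

*Proof.* The probabilities $y_{i,S}$ are continuous in the prices and tolls, because budgets have a density. Apply Kakutani's theorem to the following best responses. The prices maximize $\sum_up(u)\operatorname{load}(u)$. Each toll maximizes its product with the load of its pair minus $\xi$. Each $x_i$ minimizes the expected price.

At a fixed point, a pair of load above $\xi$ would have toll $1$. It would then be unaffordable, a contradiction. The other assertions are immediate. ∎

Fix this equilibrium, and put
$$\sigma=1-\Lambda,\qquad\Theta=\max\{\sigma,0\}\,n+\psi+\nu.$$
We call $\sigma n$ the *surplus*. The agents pay $\Lambda n$ for units in total, so $\Lambda\le2$. Since budgets are at most $1-2\beta$,
$$\sigma n\ge2\beta\psi+\sum_i(1-r_i)(1-a_i).\tag{3}$$
A pair with positive toll is *tolled*. Each unit lies in at most $2k'/\xi$ tolled pairs, and there are at most $k'^2\psi/\xi$ tolled pairs in total. Packs are bought only through $y$, so $\Lambda\,p(\text{packs})\le\psi$. Hence $p(\text{packs})\le\Theta$.

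We use the following terms.

- A purchasable set is *cheap* if it costs less than $b_0$.
- A set is *safe* if all its nonempty proper subsets are cheap.
- An agent is *rich* if she accepts a cheap set. Then $r_i=1$, so at most $\psi$ agents are rich.
- A unit is *low* if its price is below $\rho$.

The *class*, for agent $i$, of a large hard good $g$ is the pair $(\lfloor w_i(g)/\eta^2\rfloor,\lfloor kp(g)/\beta\rfloor)$. The goods of price at most $2$ fall into at most $K=K(\varepsilon,\beta)$ classes. An *imitation* of a core replaces its goods by distinct goods of the same classes.

**Lemma 5.2.**

- (a) If $y_{i,S}>0$, then $S$ is safe, and $i$ accepts $S$ and values it at least as much as any cheap set.
- (b) Agent $i$ accepts every imitation of a standard core of hers. If the core has price at most $1+40\beta$, and the imitation contains no low good and no tolled pair, then the imitation is safe.

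*Proof.* For (a), removing a good lowers the fee by more than the length of the budget interval, and every budget covers every cheap set. For (b), an imitation loses at most $k\eta^2=\eta$ in $w_i$-value and gains at most $\beta$ in price. So a proper subset costs at most $1+42\beta-\rho<b_0$. ∎

Consequently, an arrangement of safe lots is stable if each seated agent is non-rich or holds one of her purchases $y$.

### 5.3 Bounding the Surplus from Below

Call a purchasable set *strong* for $i$ if its $w_i$-value lies in $[1-4\varepsilon,1]$.

**Lemma 5.3.** Let $i$ be non-rich.

- (a) At most $C$ low units contain a good that is large for $i$.
- (b) In any family of strong sets that meet disjoint sets of units, at most $C$ sets have price below $1-6\beta$.

*Proof.* If (a) fails, we can greedily choose $k$ such units with no tolled pair among them. One large good from each gives an acceptable set of cost at most $k\rho+\beta<b_0$, a contradiction.

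For (b), split each set into its intersections with the units. Record their $w_i$-values rounded to multiples of $\varepsilon/k'$, and their prices rounded to multiples of $\beta/k'$. There are boundedly many records. If (b) fails, more than $k'(2k'/\xi+1)$ sets of price below $1-6\beta$ share a record.

Choose greedily one intersection for each position of the record, from different sets and avoiding tolled pairs. The union has value at least $1-5\varepsilon$ and cost at most $1-4\beta<b_0$, a contradiction. ∎

By (a) and double counting, the number $h$ of low hard goods satisfies
$$h\le L(C+k\psi).\tag{4}$$

Let $o_i$ be the total price of the units outside the standard cores of $i$.

**Lemma 5.4.** There are numbers $e_i\ge0$, with $e_i=0$ for rich agents, such that $\bar e:=\operatorname{avg}_ie_i\le\delta\Theta+C$ and every non-rich agent satisfies
$$o_i\ge(1+\varepsilon)t_i-e_i.\tag{5}$$

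**Proof idea.** Liquid bundles can shed enough small goods to form additional strong sets. For a non-rich agent, almost all of these sets must be expensive.

*Proof.* Let $i$ be non-rich and light, with $l$ liquid bundles. As filling material, use her pieces and the small hard goods of her liquid bundles, keeping only those of $w_i$-value at least $\eta'$. Suppose that $h_i$ of the discarded hard goods are not low. Then the total value lost, including the spoiled goods, is at most
$$\omega_i=\eta'(h_i+h+Q)+\Delta_i.$$
Replace this loss by at most $k\omega_i+1$ fictitious goods, each of value at most $\eta$.

Fill each of the $l$ cores until its value reaches $1-4\varepsilon$. Each overshoots by at most $2\eta$, so material of value at least $3\varepsilon l$ remains. It yields at least $3\varepsilon l-1$ further sets of value in $[1-4\varepsilon,1]$. Discard the sets that contain fictitious goods.

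We obtain at least $(1+3\varepsilon)l-k\omega_i-2$ strong sets. They meet disjoint sets of units, and they avoid her standard cores and the $h_i$ discarded goods. Lemma 5.3(b) gives
$$o_i\ge(1+\varepsilon)l-k\omega_i-C+\rho h_i.$$
Since $k\eta'\le\rho$, and $i$ has at most $\sum_FX_{iF}$ exotic bundles, (5) holds with
$$e_i=2\sum_FX_{iF}+k\eta'(h+Q)+k\Delta_i+C.$$

We bound the average of these terms. There are at most $\Theta/\rho$ packs that are not low. By Lemma 5.3(a), each non-rich agent has large goods in at most $C$ low packs. Cauchy–Schwarz and (2) therefore give
$$\frac1n\sum_{i\text{ non-rich}}\sum_FX_{iF}\le\sqrt{\Theta/\rho}\,\sqrt{10k\nu/L}+C\sqrt\nu.$$
Together with (1), (4) and $Q\le2L^2\nu$, this shows that the light agents contribute at most $\delta\Theta/2+C$ to $\bar e$.

For a non-rich agent who is not light, put $e_i=2t_i$, so that (5) is trivial. If all such agents have $\Delta_i>w_i(S_i)/2$, their contribution to $\bar e$ is at most $20k\nu/L$ by (1).

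Otherwise, one of them has pieces of value at least $\eta'$ whose total value is at least $Q/(4L)-\eta'Q\ge Q/(5L)$. These form at least $Q/(5L)-1$ strong sets within the packs. Lemma 5.3(b) gives $\Theta\ge p(\text{packs})\ge L\nu/10-C$. The contribution is then at most $2\nu\le20\Theta/L+C$. ∎

Call a non-rich agent *ordinary* if $e_i\le\beta n$. At most $\bar e/\beta$ non-rich agents are not ordinary.

**Lemma 5.5.**

- (a) Every non-rich agent satisfies $1-a_i\ge(\varepsilon t_i-2e_i)/n$.
- (b) The surplus satisfies $\sigma n\ge\beta\Theta/3-C$.
- (c) An ordinary agent has at least $n/2$ standard cores of price at most $1+40\beta$, and $x_i$ is supported on such cores.

*Proof.* If $t_i>n/2$, then $a_i=0$ and (a) is clear. Otherwise $a_i$ is at most the average price $(n-o_i)/(n-t_i)$ of her standard cores, and (a) follows from (5).

Substituting (a) into (3) gives
$$\sigma n\ge2\beta\psi+\beta(\nu-1-\psi)-2\bar e.$$
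Together with Lemma 5.4, this yields (b).

For (c), the standard cores have total price at most $(n-t_i)-\varepsilon t_i+\beta n$. All but $C$ of them have price at least $1-6\beta$. It follows that $\varepsilon t_i\le8\beta n$, and that at most $n/5$ of them have price above $1+40\beta$. At least $n/2$ others remain, and a price-minimizing $x_i$ uses only those. ∎

## 6 $(1-\varepsilon)$-MMS Together with EFX

**Theorem 6.1.** For every $\varepsilon>0$ and all sufficiently large $n$, every instance with additive valuations has a partial allocation that is EFX and $(1-\varepsilon)$-MMS.

By the normalization in Section 2, it suffices to verify the hypotheses of Lemma 3.1. Let $C_0$ be a sufficiently large constant. We distinguish the cases $\Theta\ge C_0$ and $\Theta<C_0$.

### 6.1 Markets with a Large Surplus

Assume $\Theta\ge C_0$. Lemma 5.5 gives $\sigma n\ge\beta\Theta/4$.

For an ordinary agent $i$, let $m_i(g)\le4/n$ be the probability under $x_i$ of the core containing $g$, or $0$ if there is none. Let $m_{i,c}$ be the restriction of $m_i$ to class $c$, and put $z_{i,c}=m_{i,c}/\|m_{i,c}\|_1$. The template of a core lists $z_{i,c}$ once for each of its goods of class $c$. If the core is drawn from $x_i$, agent $i$ contributes load $m_i(g)$ to $g$.

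We define weighted sets $\hat x$ as follows. With probability $1-r_i$, an ordinary agent $i$ draws a template and samples one good from each of its vectors independently. Discard the outcome if it:

- uses a class with $\|m_{i,c}\|_1<n^{-1/2}$; or
- contains a repeated good, a tolled pair or a low good.

The vectors of the remaining classes have entries at most $4/\sqrt n$. By Lemma 5.3(a) and the bound on tolled pairs per unit, the total discarded weight is $o(n)$. Any two goods have codegree $O(k/\sqrt n)$. By Lemma 5.2, every remaining set is safe and accepted by its agent.

We view the sets in $y$ and $\hat x$ as weighted edges. Each edge consists of its *owner* and the units that the set meets. The set itself is the edge's lot. An *ownerless copy* omits the owner and multiplies the weight by $\sigma$. In a matching, ownerless edges give free lots.

**Case 1: $\Theta\ge\beta n$.** Take all edges of $y$ and $\hat x$, together with their ownerless copies. Units have load at most $\Lambda(1+\sigma)\le1$, and pairs of units have codegree at most $2\xi+o(1)$. After scaling by $1-o(1)$, Lemma 4.1 applies with $\mu=2n$. Use an equal mixture of three kinds of indicator tests:

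1. the edge has an owner;
2. the edge is ownerless and a uniformly random agent accepts its lot;
3. a uniformly random agent accepts its lot.

Each kind has average error at most $7\delta'n$. The resulting arrangement is stable. Its set $W$ of unseated agents satisfies
$$|W|\le\bar e/\beta+o(n)+7\delta'n\le5\delta n/\beta.$$

Let $B$ consist of the agents whose second or third test has error above $\varepsilon\sigma n/100$. Since $\sigma\ge\beta^2/4$, we have $|B|\le\varepsilon n/10$.

Consider an agent outside $B$. If she accepts owned edges of weight at least $\varepsilon n/50$, she accepts at least $\varepsilon\sigma n/100\ge|W|$ free lots. Otherwise she accepts at most $\varepsilon n/10$ lots in total. Lemma 3.1 applies with $W'=\emptyset$.

**Case 2: $C_0\le\Theta<\beta n$.** An error proportional to $n$ is now too large. We apply Lemma 4.1 only to $y$ and the ownerless copies of $\hat x$, with $\mu=\Theta$.

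Let $\theta_g$ be the load of a hard good in this system, and put $q_g=1-\theta_g$. Let $I$ be the set of ordinary agents with $r_i\le1-\delta$. Then
$$\sum_{i\in I}(1-r_i)m_i(g)\le q_g,\qquad\sum_{i\in I}m_i(g)\le q_g/\delta.\tag{6}$$
Put $q_0=\delta^2/k'$. Call $g$ *usable* if it is not low and $q_g\ge q_0$. Use an equal mixture of four kinds of tests:

1. the indicator that the edge has an owner outside $I$;
2. for a random agent, the indicator that the edge is ownerless and she accepts its lot;
3. for a random agent $i$ and a random class $c$, the value $\frac{q_0n}{4k'}\sum_gm_{i,c}(g)/q_g$, summed over the usable goods of the edge (zero if $i\notin I$);
4. for a random hard good $g$, the value $nm_j(g)/4$ if the edge has an owner $j\in I$, and zero otherwise.

Each kind has average error at most $4\delta'\Theta$. Write $\chi_g$ and $\chi_i$ for the indicators that the matching covers $g$ and $i$. Since $\delta'$ is small, tests 3 and 4 give
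$$\sum_{i\in I}\sum_c\Big|\sum_{g\text{ usable}}m_{i,c}(g)\frac{\chi_g-\theta_g}{q_g}\Big|\le\delta\Theta,\qquad\sum_{g\in H}\Big|\sum_{i\in I}m_i(g)(\chi_i-r_i)\Big|\le q_0\delta\Theta.\tag{7}$$

*Serving the uncovered agents of $I$.* In their templates, multiply each entry $z_{i,c}(g)$ by $(1-\chi_g)/q_g$ if $g$ is usable, and by $0$ otherwise. We bound the defect in Corollary 4.3.

- At most $2k'\Theta$ goods have $q_g<q_0$. By (6) and Lemma 5.3(a), the unusable goods contribute at most $2\delta\Theta+C$.
- The remaining deviation of the vector sums from $1$ is at most $\delta\Theta$, by the first bound in (7).
- The total overload is at most $\delta\Theta$, by (6) and the second bound in (7).

We must also avoid tolled pairs. At most $C\Theta$ goods lie in such pairs. Color these goods independently with $J_0$ colors, and give each template a uniformly random color. In the template, multiply the entries of goods of that color by $J_0$, and erase the entries of the other colored goods. This preserves the loads. A variance bound shows that it adds at most
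$$nK\cdot\frac4{nq_0}\sqrt{J_0C\Theta}$$
to the expected defect.

Next erase all goods in monochromatic tolled pairs. Each has load at most $1/\delta$ by (6), so this adds at most $2k'^2\Theta/(\xi\delta J_0)$ in expectation. Choose $J_0$, and then $C_0$, large enough. Some coloring then has total defect at most $6\delta\Theta$.

We also have $\overline\sum\|z\|_2^2\le4KJ_0^2/q_0^2$. Corollary 4.3 therefore gives all but $6\delta\Theta+C$ of these agents disjoint imitations of their cores. These lots consist of uncovered goods and are safe by Lemma 5.2.

By test 1, at most $\bar e/\beta+2\delta\psi+4\delta'\Theta$ agents outside $I$ are uncovered. We have thus obtained a stable arrangement with $|W|\le2\delta\Theta/\beta$.

*Most agents accept many free lots.* Let $i$ be non-rich with $t_i\le\varepsilon n/10$. Her standard cores have total $w_i$-value at least $(1-4\varepsilon)(n-t_i)$. They contain at most $kn$ goods. All but $C$ of these goods are not low, and hence have market load $1-\sigma$.

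The purchases $y$ put total load at most $\psi/\rho$ on goods that are not low. The total weight of core purchases missing from $\hat x$ is at most $\bar e/\beta+o(n)$. Therefore
$$\sum_S\hat x_S\,w_i(S)\ge(1-4\varepsilon)(n-t_i)-k\sigma n-\psi/\rho-k\bar e/\beta-o(n)\ge(\tau+\varepsilon/2)n.$$
The total weight of $\hat x$ is at most $n$, and each of its sets has $w_i$-value at most $k$. So $i$ accepts sets of weight at least $\varepsilon n/(2k)$. Unless her second test has error above $\varepsilon\sigma n/(4k)$, she accepts at least $\varepsilon\sigma n/(4k)\ge|W|$ free lots.

Let $B$ consist of the rich agents, the agents with $t_i>\varepsilon n/10$, and the agents with such a large error. Then
$$|B|\le\psi+10\nu/\varepsilon+64k\delta'n/(\varepsilon\beta)\le\varepsilon n/10.$$
Lemma 3.1 applies with $W'=\emptyset$.

### 6.2 Markets with a Bounded Surplus

Assume $\Theta<C_0$. In this subsection, *bounded* and $\Omega(n)$ refer to constants independent of the instance. The notation $O(\cdot)$ is stricter: it hides constants that depend only on $\varepsilon$ and $\beta$. We choose $A'$, and then $A$, sufficiently large in terms of $\varepsilon$ and $\beta$.

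**Overview.** We construct exactly $n$ lots, of three kinds. Boundedly many *special* lots absorb the exceptional goods. Boundedly many free *reserve* lots serve the agents left over. All other lots are imitations of cores, found by Hall's theorem.

**Step 1: almost all cores are nice.** A standard core of $i$ is *nice* if:

- $i$ is ordinary and $r_i\le1/2$;
- its price is at most $1+40\beta$; and
- none of its goods is low or lies in a tolled pair.

Let $d_i$ be the number of her bundles without a nice core, plus the number of hard goods outside her nice cores. We claim that $\operatorname{avg}_id_i$ is bounded.

Only boundedly many agents fail the first condition, and each has $d_i\le n+|H|$. The number of low hard goods is bounded by (4), and so is the number of tolled pairs.

Consider any other agent, and let $f_i$ count her standard cores of price above $1+40\beta$. By Lemma 5.5(c), the uniform distribution on her other standard cores is feasible for $x_i$. Comparing prices gives
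$$o_i+40\beta f_i\le t_i+n\max\{0,1-a_i\}.$$
By (3) and Lemma 5.5(a), the right-hand sides, summed over these agents and divided by $n$, are bounded. At most $h+o_i/\rho$ hard goods lie outside her standard cores. The claim follows.

**Step 2: splitting the hard goods into well-connected parts.** Sort the goods in the nice cores of each agent by class, into at most $K$ *groups*. For a number $D$, let $\operatorname{mass}(D)$ be the average, over agents, of the number of goods in groups of size below $2D$.

Along any doubling sequence of values $D$, the ratios $\operatorname{mass}(D)/D$ sum to at most $4K$. Put $\omega=(5A)^{-K-2}$. We can therefore choose a bounded $D$ with $\operatorname{mass}(D)\le\omega D$. We can also require that $\omega D$ exceeds $\operatorname{avg}_id_i$, $A$, and the constants $C_1,D_1$ of Lemma 4.2 for $k$ and $T=K^2+K+1$.

For a partition of $H$ into *parts*, and a subset $S$ of a part $U$, define
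$$\operatorname{miss}=\operatorname{avg}_i\sum_{\text{groups }G\text{ of }i}\big(|G|-\max_{U'}|G\cap U'|\big),$$
$$\operatorname{cut}(S)=\operatorname{avg}_i\sum_{\text{groups }G\text{ of }i}\min\{|G\cap S|,\,|G\cap(U\setminus S)|\}.$$
Start with the single part $H$ and with $E=4\omega D$. While some part $U$ has a subset $S$ with $|S|,|U\setminus S|\ge D/16$ and $\operatorname{cut}(S)<AE$, split $U$ along $S$ and multiply $E$ by $5A$. A split raises $\operatorname{miss}$ by at most $\operatorname{cut}(S)$, so $\operatorname{miss}\le E/4$ throughout.

Suppose that we reached $K+1$ parts. Choose one maximizing part for each group. Each agent then has a part chosen for none of her groups, and its goods all count toward $d_i$ or her term of $\operatorname{miss}$. This gives $D/16\le E/2$, contradicting $E\le D/A^2$.

So the process ends with at most $K$ parts, with $A\le E\le D/A^2$, and with
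$$\operatorname{cut}(S)\ge AE\qquad\text{whenever }S\subseteq U\text{ and }|S|,|U\setminus S|\ge D/16.\tag{8}$$

A *cell* of an agent is the intersection of one of her groups with a part. On average, at most $\operatorname{mass}(D)+2\operatorname{miss}\le E$ goods lie in cells of size below $D$. A nice core is *regular* if all its goods lie in cells of size at least $D$. Its template lists, for each of its goods, the uniform distribution on that good's cell. Every imitation that draws its goods from these cells is safe.

Let each agent draw one of her $n$ bundles uniformly. She uses its template if its core is regular, and the empty template otherwise. Each agent puts load at most $1/n$ on each good, and $\overline\sum\|z\|_2^2\le K^2$.

Let $d'_i$ be defined like $d_i$, with regular cores in place of nice ones. Then $\operatorname{avg}_id'_i=O(E)$, and hence $\sum_{g\in H}(1-\ell(g))=O(E)$. Let $Z$ consist of all soft goods and the $O(E)$ hard goods of load below $3/4$.

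The *profile* of a core, or of its template or an imitation within its cells, is the vector $(1,(\text{number of goods in }U)_U)$. Put $\Pi=(n,(|U|)_U)$.

**Step 3: the special lots.** At least half of the agents have $d'_i=O(E)$. For such an agent, call a bundle *special* if its core is not regular or meets $Z$. She has $O(E)$ special bundles. They contain $O(E)$ goods of $H\setminus Z$, which we call her *special goods*.

Number her special bundles. For each part, list her special goods in that part in order of decreasing $w_i$-value. Her *type* records:

- the number $s$ of her special bundles;
- for each part, the sequence of bundle numbers along this list;
- the set of profiles of her non-special cores.

There are boundedly many types, so a set $\mathcal G$ of $\Omega(n)$ agents shares one. If $s=0$, skip the rest of this step. Renumber the bundles so that the special ones are $P_{i,1},\dots,P_{i,s}$.

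We claim that, after shrinking $\mathcal G$ by a bounded factor, there is a partition $(Z_1,\dots,Z_s)$ of $Z$ with
$$w_i(Z_b)\ge w_i(P_{i,b}\cap Z)-\varepsilon\qquad\text{for all }i\in\mathcal G,\ b\le s.\tag{9}$$
Put $\kappa=\varepsilon^2/(8s^2)$. Among the goods of $Z$ in the special bundles of $i$, at most $s/\kappa$ have $w_i$-value at least $\kappa$. Let the others have value $V_b$ in bundle $b$, and total value $V\le s$.

Some strictly positive probability vector $\pi$, from a finite set depending only on $s$ and $\varepsilon$, satisfies $\pi_bV\ge V_b-\varepsilon/2$ for all $b$. Restrict $\mathcal G$ to agents with the same $\pi$, and label the goods of $Z$ independently according to $\pi$.

With probability at least $(\min_b\pi_b)^{s/\kappa}$, all her goods of value at least $\kappa$ receive their own bundle numbers. Independently, Chebyshev's inequality shows that with probability at least $1/2$, the other goods contribute at least $V_b-\varepsilon$ to every $Z_b$. Averaging over the agents proves the claim.

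The *potential lots* of $j\in\mathcal G$ are the sets $Z_b\cup Y$, where $b\le s$ and $Y$ is a set of her special goods. For a potential lot $S$, order the non-rich agents who accept $S$ by the size of their smallest acceptable subset of $S$. Let $\operatorname{first}(S)$ consist of the first $s+1$ of them, or all of them if there are fewer.

Draw an arc from $j$ to every other agent in $\operatorname{first}(S)$, for every potential lot $S$ of $j$. Out-degrees are bounded, so $\mathcal G$ contains $s$ agents $j_1,\dots,j_s$ with no arcs among them.

In each part, go through the common sequence of bundle numbers. If its $l$-th entry is $b$, agent $j_b$ picks an unpicked good among the first $l$ goods of her own list. This is a picking sequence as in [BL16]. The $b$-th *special lot* consists of $Z_b$ and the goods picked by $j_b$. By (9), it has $w_{j_b}$-value at least $1-\varepsilon$. Seat $j_b$ on it.

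Considering only these $s$ lots, repeatedly let an unseated non-rich agent who accepts an option take her favorite option, unseating the holder. Caps decrease, so this stops. At the end, no unseated non-rich agent accepts an option.

The resulting arrangement is stable. This is clear for a holder who took an option. Suppose instead that an agent $j_b$, who was never unseated, accepts an option of another lot $S$. Since $j_b\notin\operatorname{first}(S)$, all $s+1$ agents of $\operatorname{first}(S)$ accept an option of $S$. One of them is unseated, a contradiction.

**Step 4: the reserve lots.** Put $J=\lceil A'E\rceil$. We find $J$ lots with the following properties.

- (R1) They are disjoint, and they avoid $Z$ and the special lots.
- (R2) Their profiles sum to $(J/n)\Pi$, up to an error $O(E)$.
- (R3) All but $\varepsilon n/10$ agents accept at least $\varepsilon J/(4k)$ of them.
- (R4) There are $\Omega(n)$ agents of $\mathcal G$ for whom each of these lots imitates, within its cells, at least $J$ of their non-special cores.

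Fix $j\in\mathcal G$ and a sufficiently small constant $\kappa'>0$. Call a non-special core of $j$ *frequent* if at least $\kappa'n$ of her non-special cores have the same template. All but $O(\kappa'n)+O(E)$ of her bundles have frequent cores.

Draw $J$ lots independently. For each, choose a uniformly random frequent core and sample one good from each vector of its template. The expected incidence vector of one lot is within $O(\kappa')+o(1)$, in $\ell_1$-distance, of the vector with all entries $1/n$ on $H$.

Property (R1) holds with probability $1-o(1)$. Since $\sqrt J=O(E)$, Chebyshev's inequality gives (R2) with probability at least $0.9$.

All but boundedly many agents have $d_i\le\varepsilon n/10$. For each of them, a random lot has expected $w_i$-value at least $\tau+\varepsilon/2$, so she accepts it with probability at least $\varepsilon/(2k)$. By Chebyshev's and Markov's inequalities, (R3) holds with probability at least $0.9$.

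Thus (R1)–(R3) hold with probability at least $1/2$. These properties do not depend on $j$. An outcome with $l\le kJ$ goods in total has probability at most $(\kappa'n)^{-l}$. For given lot sizes, there are at most $(Lkn)^l$ such outcomes, and there are boundedly many choices of sizes. By double counting, some outcome satisfying (R1)–(R3) is possible for $\Omega(n)$ agents of $\mathcal G$. This gives (R4).

The reserve lots are safe, and they will be free. Choose a set $W_0$ of $J$ agents as in (R4) who hold no special lot. Fix one of them, called the *pivot*.

**Step 5: making the counts exact.** Apply Lemma 4.2 to the templates of Step 2, omitting $W_0$ and the holders of the special lots. Use the coordinates of the profile as statistics, with profile zero for the empty template. Every good of $H\setminus Z$ still has load at least $1/2$.

Let $\mathcal A$ be the multiset of profiles of the chosen nonempty templates. Its sum is $(1-J/n)\Pi$, up to an error $O(E)$.

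Start from the profiles of the pivot's $n-s$ non-special cores, and remove the profiles of the $J$ reserve lots. This is possible by (R4). Call the remaining multiset $\mathcal B$. By (R2), the sums of $\mathcal A$ and $\mathcal B$ differ by $O(E)$.

Add $O(E)$ signed unit vectors to $\mathcal A\cup(-\mathcal B)$ to make the sum zero. Apply Proposition 2.3, and discard the blocks containing an added vector. We obtain submultisets $\mathcal A'\subseteq\mathcal A$ and $\mathcal B'\subseteq\mathcal B$ with equal sums, each omitting only $O(E)$ vectors.

Keep the templates in $\mathcal A'$ and drop the other chosen templates. For each profile in $\mathcal B\setminus\mathcal B'$, take a different agent of $W_0$ and give her the template of one of her regular cores with that profile. She has such a core because she has the pivot's type. Let $W'$ be the rest of $W_0$.

The profiles of the templates now sum exactly to the sum of $\mathcal B$. In particular, there are exactly $n-s-J$ templates.

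Let $R$ consist of the hard goods in $Z$, in the special lots, or in the reserve lots. Then $|R|=O(A'E)$. The special lots take as many goods from each set $U\setminus Z$ as the pivot's special bundles contain. Hence
$$\text{at most }|U\setminus R|\text{ template vectors are supported in the part }U.\tag{10}$$

**Step 6: Hall's condition.** We match all template vectors to distinct goods of their supports outside $R$. Fix a part $U$ and a set $S\subseteq U\setminus R$. Put $S'=S\cup(R\cap U)$ and $Y=U\setminus S'$. It suffices to show that at most $|S|$ vectors are supported in $S'$.

- If $|S'|<D/16$, there are none, because every support has at least $D$ goods.
- If $Y=\emptyset$, the bound is (10).
- Suppose $0<|Y|<D/16$, and take $g\in Y$. By Lemma 4.2(c), at least $D/8$ chosen vectors had $g$ in their support. We dropped only $O(E)$ vectors, so at least $D/16>|Y|$ remain. By (10), at most $|U\setminus R|-|Y|=|S|$ vectors are supported in $S'$.
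- In the remaining case, (8) applies to $S'$. The expected number of vectors that an agent places on a cell $G$ is at most $|G|/n$. Therefore
$$\operatorname{gap}(S')\ge\operatorname{avg}_i\sum_{\text{cells }G\subseteq U}\frac{|G\cap S'|\,|G\setminus S'|}{|G|}\ge\frac{\operatorname{cut}(S')}2\ge\frac{AE}2.$$
We added only $O(E)$ vectors after applying Lemma 4.2. By part (a) of that lemma, the number of vectors supported in $S'$ is at most $|S'|-AE/4+O(E)$. This is at most $|S'|-|R|\le|S|$, because $A$ is large in terms of $A'$.

So every agent with a template receives a safe lot that she accepts. Add these lots and the free reserve lots to the special lots.

All seated agents are non-rich, so they accept no option of a safe lot. By Step 3, only holders of special lots can accept an option of a special lot among the non-rich agents, and those holders prefer no such option to their bundles. The arrangement is therefore stable.

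There are exactly $n$ lots, of which $J$ are free. Hence exactly $J$ agents are unseated. The agents of $W'$ accept every free lot and no option. The other unseated agents form a set $W$ with
$$|W|=J-|W'|=O(E)\le\varepsilon J/(4k),$$
by the choice of $A'$. Let $B$ be the set of exceptional agents in (R3). All hypotheses of Lemma 3.1 hold. This completes the proof of Theorem 6.1. ∎

### 6.3 Ensuring $(1-\varepsilon)$-MMS and EFX with Charity

**Theorem 6.2.** For every $\varepsilon>0$ and all sufficiently large $n$, every instance with additive valuations has an EFX and $(1-\varepsilon)$-MMS allocation $X$ with $|P(X)|<n$ and $v_i(X_i)\ge v_i(P(X))$ for all $i$.

*Proof.* Apply Proposition 2.1 to the allocation of Theorem 6.1. No agent loses value. ∎

## 7 $(1-\varepsilon)$-MMS Together with EF1

**Theorem 7.1.** For every $\varepsilon>0$ and all sufficiently large $n$, every instance with additive valuations has a complete allocation that is $(1-\varepsilon)$-MMS, EF1 and $1/2$-EFX.

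*Proof.* Start from the allocation of Theorem 6.2 and run envy-cycle elimination [LMMS04]. That is, rotate bundles along envy cycles until some bundle is unenvied, add a pool good to it, and repeat. Utilities never decrease, so the MMS guarantee persists.

A bundle that receives no pool good still satisfies all EFX comparisons. Consider any other bundle, and let $g$ be the last good added to it. Every agent $i$ values the bundle without $g$ at most as much as her final bundle, which gives EF1. She also values $g$ at most as much as her final bundle, since she did not envy the initial pool. So the whole bundle is worth at most twice her own, which gives $1/2$-EFX. ∎

## 8 Conclusion

As the number of additive agents grows, the fraction of the maximin share that can be guaranteed to all of them tends to $1$, even under EFX with bounded charity or under EF1 with no charity. Asymptotically, these envy guarantees cost nothing in terms of the maximin share.

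Three questions remain. Does the optimal ratio with EFX equal the optimal ratio without it for every fixed $n$? Does it approach $1$ at the same rate? Can the allocations of the Main Theorem be found in polynomial time for fixed $\varepsilon$?
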